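\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}

\title{A short proof of ergodicity for open systems\\ with particle-disk interactions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particles that exchange energy with a row of rotating disks in a channel
between two heat baths. Yarmola proved that a steady state of this system without trapped
particles is absolutely continuous and ergodic. We give a short, self-contained proof of her
theorem, valid for every moment of inertia of the disks. It rests on the observation that one
fast particle per disk suffices to set all the disks spinning rapidly in an arbitrarily short
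time.
\end{abstract}

\section*{Introduction.}

A mechanical system driven by unequal heat baths has, as a rule, no explicit steady state.
Since the noise acts only at the boundary, even the uniqueness of the steady state and the
existence of a density have to be extracted from the deterministic motion inside.

In this paper we consider the model of \cite{Y}. Point particles enter a rectangular channel
at random through its two ends and are removed when they reach either end. The channel
contains $N$ pinned disks that turn freely, and the particles interact only through rough
collisions with these disks. The collision rule goes back to \cite{RKN,LLM}, and chains built
on it were studied in \cite{EY}.

The main theorem of \cite{Y} says that an invariant probability measure that gives no weight
to trapped particles is absolutely continuous and ergodic. We prove this theorem, stated below
as Theorem \ref{thm:main}, under the same hypotheses. The technical lemmas of \cite{Y} are
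written out for the value $\eta=1$ of the inertia parameter; here all $\eta>0$ are treated.
As in \cite{Y}, the existence of an invariant measure is assumed. For existence results in
related models, see \cite{KY,Y2}.

The closest earlier work, besides \cite{Y}, is that of Eckmann and Jacquet \cite{EJ}, who
proved controllability for chains of cells with rotating disks. The idea of steering a
particle by adjusting a disk with fast ``driver'' particles just before the impact is theirs.
From \cite{Y} we take the idea of reaching a distant disk by a shot at its top, and the plan of
emptying the system, producing a density on the empty states, and ruling out a singular part.
That plan draws in turn on B\'alint, Lin and Young \cite{BLY}. Two further devices are
standard: absorbing sets of full measure \cite[Sect.~4.2]{MT}, and the view of a bath as a gas
of free particles outside the system, as in \cite{GLR}.

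Our proof is shorter for two reasons. First, we work inside an absorbing set, where each step
of a control strategy only has to produce one new state of the set. We therefore need no
neighborhoods of multi-particle sample paths, no continuity estimates at tangential collisions,
and no perturbation argument to avoid simultaneous collisions. Second, we ask only for
\emph{large} angular velocities, where \cite{EJ,Y} ask for arbitrary ones. Large values are
obtained by speeding up a single trajectory, with no induction along the chain. The same
construction produces the density, with no Jacobian to compute.

Section \ref{sect:model} describes the model and Section \ref{sect:results} states the
theorem. In Section \ref{sect:outline} we reduce it to three propositions, which are proved in
Sections \ref{sect:ac}, \ref{sect:spin} and \ref{sect:empty}.

\section{Model Description.}\label{sect:model}

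\subsection{Particles and disks}

Fix $N\ge1$ and $0<R<1$. The rectangle $[0,2N]\times[-1,1]$ contains disks $D_1,\dots,D_N$ of
radius $R$, with $D_j$ centered at $(2j-1,0)$. Let $\Gamma$ be the rectangle with the open
disks removed. We call its horizontal sides \emph{walls} and its vertical sides
\emph{openings}. The disk $D_j$ has an angular position $\varphi_j\in\TT=\RR/2\pi\mathbb{Z}$
and an angular velocity $\omega_j\in\RR$, both measured clockwise.

Between collisions the particles move at constant velocity and the disks turn at constant
angular velocity. Particles pass through each other and are reflected specularly by the walls.
At a point of $\partial D_j$, let $n=(n_x,n_y)$ be the unit normal pointing out of the disk and
$e$ the clockwise unit tangent. A particle arriving there with velocity
$v=v_\perp n+v_\parallel e$ collides according to the rule
\begin{equation}\label{eq:rule}
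v_\perp'=-v_\perp,\qquad
v_\parallel'=a\,v_\parallel+(1-a)R\omega_j,\qquad
R\omega_j'=(1+a)\,v_\parallel-aR\omega_j,
\end{equation}
where $a=\frac{1-\eta}{1+\eta}\in(-1,1)$. The parameter $\eta\in(0,\infty)$ is the moment of
inertia of a disk divided by $R^2$ and by the mass of a particle. The map \eqref{eq:rule} is a
linear involution and conserves $|v|^2+\eta R^2\omega_j^2$. For $\eta=1$ it exchanges
$v_\parallel$ and $R\omega_j$.

A collision is \emph{transversal} if $v_\perp\neq0$ and \emph{tangential} otherwise. The rule
applies in both cases, and a particle that is brought to rest stays at rest. At the instant of
a collision we record the outgoing velocities. If two particles hit the same disk at the same
time, the evolution is undefined from then on.

Finitely many particles have only finitely many collisions in a bounded time. Indeed, their
speeds are bounded by conservation of energy, and each travels a distance at least $1-R$
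between two collisions.

\subsection{Coupling to heat baths}

A particle that reaches an opening is removed. An \emph{injection} $(\tau,\xi,\delta,s)$
creates a particle at time $\tau$ at a point $\xi$ of an opening, with speed $s>0$ and at an
angle $\delta\in(-\frac\pi2,\frac\pi2)$ to the inward normal. We call $(\xi,\delta)$ its
\emph{aim}. The two baths inject independently, at the times of Poisson processes of positive
finite rates. Each bath draws the parameters $(\xi,\delta,s)$ independently for each injection,
from its own distribution with a positive density.

\subsection{The phase space and invariant measures}

The phase space is $\Omega=\bigsqcup_{k\ge0}\Omega_k$. A state in $\Omega_k$ consists of $k$
unlabeled particles $(q_i,v_i)\in\Gamma\times\RR^2$ and the disk coordinates
$(\varphi,\omega)\in\TT^N\times\RR^N$. Let $m$ be the measure that equals Lebesgue measure on
each $\Omega_k$.

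We write $F_tX$ for the state reached from $X$ at time $t$ when nothing is injected. We write
$P_t(X,A)$ for the probability that the random evolution from $X$ is defined up to time $t$ and
is then in $A$. The kernels $P_t$ form a semigroup with $P_t(X,\Omega)\le1$, and they act on
measures by $\nu P_t=\int P_t(X,\cdot)\,d\nu(X)$.

\begin{definition}
A finite Borel measure $\mu$ is \emph{invariant} if $\mu P_t=\mu$ for all $t\geq 0$. An
invariant probability measure $\mu$ is \emph{ergodic} if $\mu(A)\in\{0,1\}$ for every Borel set
$A$ such that, for each $t$, $P_t(X,A)=1$ for $\mu$-almost every $X\in A$.
\end{definition}

Invariance forces $P_t(X,\Omega)=1$ for $\mu$-almost every $X$. Thus, exactly as in \cite{Y},
it includes the requirement that the evolution be almost surely defined.

\section{Results.}\label{sect:results}

\begin{definition}
A particle at $(x,y)$ with velocity $v$ is \emph{trapped} if $v=0$, or if $v_x=0$ and
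$|x-(2j-1)|\ge R$ for every $j$. The set of states containing a trapped particle is denoted
by $S_T$.
\end{definition}

\begin{theorem}[Yarmola \cite{Y}]\label{thm:main}
Let $\mu$ be an invariant probability measure with $\mu(S_T)=0$. Then $\mu\ll m$ and $\mu$ is
ergodic. Moreover, there is no other invariant probability measure that vanishes on $S_T$.
\end{theorem}

\section{Outline of Proof of Theorem \ref{thm:main}}\label{sect:outline}

Idea of proof: every set of full $\mu$-measure contains a set that the process does not leave.
We show that such a set contains almost every state with no particles and rapidly spinning
disks. Hence $\mu$ cannot be singular with respect to $m$, or with respect to another measure
of the same kind.

\begin{definition}
A nonempty Borel set $E\subset\Omega\setminus S_T$ is \emph{absorbing} if $P_t(X,E)=1$ for all
$X\in E$ and all rational $t>0$.
\end{definition}

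With positive probability there are exactly $\ell$ injections during $(0,t)$, and their
parameters then have a positive joint density. So an absorbing set $E$ has the following
property, which is all that we shall use about it.
\begin{itemize}
\item[(A)] If $X\in E$, $t>0$ is rational and $\ell\ge0$, then for Lebesgue-almost every list
of $\ell$ injections during $(0,t)$, the evolution from $X$ is defined up to time $t$ and ends
in $E$. In particular, $F_tX\in E$.
\end{itemize}

\begin{proposition}\label{prop:ac}
If $\nu\ll m$, then $\nu P_t\ll m$ for all $t>0$.
\end{proposition}

\begin{proposition}\label{prop:spin}
Let $E$ be absorbing, let $X\in E$, and let $t>0$ be rational. Suppose that, when nothing is
injected, no particle of $X$ hits a disk during $(0,t]$. Then there is $K$ such that, for
almost every $(\varphi',\omega')\in\TT^N\times\RR^N$ with $\min_j|\omega_j'|>K$, the state made
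of the particles of $F_tX$ and the disk coordinates $(\varphi',\omega')$ belongs to $E$.
\end{proposition}

\begin{proposition}\label{prop:empty}
Every absorbing set contains a state with no particles.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:ac},
\ref{prop:spin} and \ref{prop:empty}]
Let $\mathcal I$ be the set of nonzero finite invariant measures that vanish on $S_T$. Let
$\nu\in\mathcal I$, and let $B\subset\Omega\setminus S_T$ be a Borel set of full $\nu$-measure.
Put
\[
E=\{X:\ P_t(X,B)=1\text{ for all rational }t\ge0\}\subset B .
\]
By invariance $E$ has full $\nu$-measure, so it is nonempty. For $X\in E$ and rational
$r,t\ge0$ we have $\int P_r(X,dY)\,P_t(Y,B)=1$. Hence $P_r(X,E)=1$, and $E$ is absorbing.

By Proposition \ref{prop:empty}, $E$ contains a state of $\Omega_0$. Applying Proposition
\ref{prop:spin} to this state, we find that for some $K$ the set $B$ contains $m$-almost all of
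$\{X\in\Omega_0:\min_j|\omega_j|>K\}$. These sets are nested and have positive $m$-measure for
every $K$. Therefore:
\begin{itemize}
\item[(B)] No measure in $\mathcal I$ is singular with respect to $m$, and no two measures in
$\mathcal I$ are mutually singular.
\end{itemize}

Next, observe that a measure $\nu\le\mu$ with $\nu P_t\le\nu$ for all $t$ is invariant. Indeed,
$P_t(X,\Omega)=1$ for $\mu$-almost every $X$, so $\nu P_t$ and $\nu$ have the same mass. We use
this three times.

\emph{Absolute continuity.} Let $\nu$ be the absolutely continuous part of $\mu$. Then
$\nu P_t\le\mu$, and $\nu P_t\ll m$ by Proposition \ref{prop:ac}, so $\nu P_t\le\nu$. Thus
$\nu$ is invariant, and so is the singular part $\mu-\nu$. By (B) the singular part is zero.

\emph{Uniqueness.} Let $\mu'\in\mathcal I$ be a probability measure, and let $\nu$ be the
largest measure below both $\mu$ and $\mu'$. Then $\nu P_t$ is also below both, so
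$\nu P_t\le\nu$ and $\nu$ is invariant. The measures $\mu-\nu$ and $\mu'-\nu$ are invariant,
mutually singular and of equal mass. By (B) they are zero.

\emph{Ergodicity.} Let $A$ be as in the definition of ergodicity, with $\mu(A)>0$, and let
$\nu=\mu|_A$. Then $\nu P_t$ is below $\mu$ and is carried by $A$, so $\nu P_t\le\nu$ and $\nu$
is invariant. By uniqueness $\nu/\mu(A)=\mu$, that is, $\mu(A)=1$.
\end{proof}

\section{Proof of Proposition \ref{prop:ac}}\label{sect:ac}

Regard the two walls and the disks as obstacles in the whole plane, with no baths. Let $G_t$ be
the time-$t$ map of this deterministic system with a fixed number of labeled particles. We need
the following weak form of Liouville's theorem.

\begin{lemma}\label{lem:liouville}
The preimage under $G_t$ of a Lebesgue null set is null.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:ac} assuming Lemma \ref{lem:liouville}]
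Let $m(B)=0$. It suffices to show, for each $k$ and $\ell$, that almost no choice of a state in
$\Omega_k$ and of $\ell$ injections during $(0,t)$ leads to $B$ at time $t$.

In the planar system, a particle that passes out through an opening never returns. An injection
at time $\tau$ and position $\xi$ with velocity $v$ has the same effect as a particle that
starts at time $0$ from the outside point $\xi-\tau v$ with velocity $v$. For $\xi$ interior to
an opening, the map $(\tau,\xi,\delta,s)\mapsto(\xi-\tau v,v)$ is a diffeomorphism onto an open
set. After this change of variables, the state at time $t$ is obtained by applying $G_t$ to
$k+\ell$ particles and discarding those outside the rectangle. By Fubini's theorem, the
configurations of $k+\ell$ particles that fall in $B$ after the discarding form a null set.
By Lemma \ref{lem:liouville}, so does their preimage.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:liouville}]
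Call an orbit \emph{regular} on $[0,t]$ if its collisions are transversal, avoid the endpoints
of the walls, and occur at distinct times in $(0,t)$. Near the initial state of a regular
orbit, $G_t$ is smooth by the implicit function theorem. It has a smooth local inverse,
obtained by running the motion backward. So $G_t$ is a local diffeomorphism on the open set of
these initial states, and within this set preimages of null sets are null.

It remains to see that irregular orbits start from a null set. We may ignore states with a
particle on an obstacle. Let $T\in(0,t]$ be the first time at which regularity fails, and
choose a rational $r\in(0,T)$ later than all collisions before $T$. The orbit is regular on
$[0,r]$. At time $r$ it lies in the set $Z_r$ of states for which one of the following holds:
\begin{itemize}
\item the line of flight of some particle is tangent to a disk or passes through an endpoint of
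a wall;
\item straight flight brings two particles to obstacles at the same time, or brings one
particle to an obstacle in time exactly $t-r$.
\end{itemize}
The first condition leaves finitely many directions for a velocity. The second determines a
speed once the other coordinates are given. So $Z_r$ is null. We conclude by applying the first
paragraph to $G_r$ and $Z_r$ for each rational $r$.
\end{proof}

\section{Proof of Proposition \ref{prop:spin}}\label{sect:spin}

We first find one trajectory that sets a given disk in motion and touches no other disk. We
then run it at high speed. In both lemmas, $j\in\{1,\dots,N\}$ and a sign $\sigma=\pm1$ are
fixed, and the injected particle is alone in the system.

\begin{lemma}[Starting a disk from rest]\label{lem:rest}
There is a nonempty open set $W_{j,\sigma}$ of aims with the following property. If $D_j$ is at
rest, a particle injected with unit speed and with aim in $W_{j,\sigma}$ has only transversal
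collisions, touches no disk other than $D_j$, exits through the interior of an opening, and
leaves $D_j$ with an angular velocity of sign $\sigma$.
\end{lemma}

\begin{lemma}[Fast drivers]\label{lem:fast}
Fix an aim in $W_{j,\sigma}$, a time $t>0$, and the state $(\varphi_j,\omega_j)$ of $D_j$ at
time $0$. There is $s_0$ such that a particle injected with this aim, at a time
$\tau\in(0,t/2)$ and with a speed $s>s_0$, touches only the disk $D_j$ and exits before time
$t$. The state $\Psi_j(\tau,s)$ of $D_j$ at time $t$ is a smooth function of $(\tau,s)$, and
the image of $\Psi_j$ contains $\TT\times\{w:\sigma w>K\}$ for some $K$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:spin} assuming Lemmas \ref{lem:rest} and
\ref{lem:fast}]
Fix signs $\sigma_1,\dots,\sigma_N$ and consider $N$ injections, one for each disk. By (A) and
Fubini's theorem, we can fix their aims in $W_{1,\sigma_1},\dots,W_{N,\sigma_N}$ so that the
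evolution from $X$ ends in $E$ for almost every choice of the times $\tau_j\in(0,t/2)$ and the
speeds $s_j$.

Take all the speeds large enough for Lemma \ref{lem:fast}. Then the $j$-th injected particle
touches only $D_j$, and the particles of $X$ touch no disk, so these motions do not affect one
another. The state at time $t$ consists of the particles of $F_tX$ and the disk coordinates
\[
\Psi\big((\tau_j,s_j)_{j}\big)=\big(\Psi_1(\tau_1,s_1),\dots,\Psi_N(\tau_N,s_N)\big).
\]
The map $\Psi$ is smooth between manifolds of the same dimension $2N$, so it takes null sets to
null sets. Hence almost every point of its image gives a state in $E$. For some $K$, this image
contains all $(\varphi',\omega')$ with $\sigma_j\omega_j'>K$ for every $j$. Take the largest
$K$ over the $2^N$ choices of signs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rest}]
The listed properties persist under small changes of the aim, and the reflection $y\mapsto-y$
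reverses the sign of the rotation. So it is enough to find one such trajectory that leaves
$D_j$ rotating in either direction.

The lane $R<y<1$ contains no obstacle. For small $\varepsilon>0$, inject the particle at
$(0,R+(2j-1)\varepsilon)$ with the unit velocity $(u,-\varepsilon u)$, where $u>0$. It travels
inside the lane and hits the top of $D_j$ transversally. By \eqref{eq:rule} it leaves with
velocity $(au,\varepsilon u)$, and $R\omega_j=(1+a)u\ne0$. If $\eta\ne1$, then $a\ne0$. For
$2N\varepsilon<|a|(1-R)$ the particle exits without leaving the lane, and we are done.

If $\eta=1$, take $2N\varepsilon<1-R$. The particle rises vertically, is reflected by the wall,
and returns to the top of $D_j$. There it takes back the velocity $(u,\varepsilon u)$ and exits
through the lane, but the disk is at rest again. To correct this, move the point of injection
slightly, so that the first impact misses the top. All three collisions were transversal, so
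the particle still hits $D_j$, the wall and $D_j$, and then exits.

Since the disk is at rest at the first impact, the particle now leaves along the normal. It
therefore moves away from the vertical line through the center of $D_j$, and the wall does not
change $v_x$. At the second impact its velocity cannot point at the center, so
$v_\parallel\ne0$. The disk is left with $R\omega_j=v_\parallel\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fast}]
The rule \eqref{eq:rule} is linear and does not involve $\varphi_j$. So the particle traces,
$s$ times faster, the path of a unit-speed particle that finds $D_j$ turning with angular
velocity $\omega_j/s$. For large $s$ this is a small perturbation of the trajectory in Lemma
\ref{lem:rest}. It has the same sequence of collisions and depends smoothly on $\omega_j/s$.
The particle therefore touches only $D_j$, stays for a time $O(1/s)$, and leaves the disk with
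angular velocity
\[
w(s)=s\,g(\omega_j/s),
\]
where $g$ is smooth near $0$ and $\sigma g(0)>0$. None of this depends on $\tau$.

Delaying the injection lengthens the time that the disk spends at angular velocity $\omega_j$,
and shortens by the same amount the time that it spends at $w(s)$. Hence
\[
\Psi_j(\tau,s)=\big(\psi(s)+(\omega_j-w(s))\,\tau,\ w(s)\big)
\]
for a smooth function $\psi$. Since $\sigma w(s)\to+\infty$, the continuous function $w$ takes
every sufficiently large value of sign $\sigma$. Once $|\omega_j-w(s)|\,t/2>2\pi$, the first
coordinate covers all of $\TT$ as $\tau$ runs through $(0,t/2)$.
\end{proof}

\section{Proof of Proposition \ref{prop:empty}}\label{sect:empty}

Let $E$ be absorbing, and let $k$ be the least number of particles in a state of $E$. Suppose
that $k\ge1$, and put $E_k=E\cap\Omega_k$. We reach a contradiction by steering one particle to
the right.

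Let $X\in E_k$. By (A) and the minimality of $k$, we have $F_tX\in E_k$ for every rational
$t>0$. So, when nothing is injected, the evolution is defined forever and no particle exits.
Since no particle is trapped, each one goes on to hit a disk. The point of its next impact and
its incoming velocity depend only on its own position and velocity.

\begin{lemma}[Steering one collision]\label{lem:steer}
Let $X\in E_k$, and suppose that the next disk collision of one of its particles is at
$p\in\partial D_j$, with incoming velocity $v$. There is $K$ such that, for almost every $w$
with $|w|>K$, the set $E_k$ contains a state in which a particle has just left $p$ with
velocity
\begin{equation}\label{eq:out}
v'(w)=|v_\perp|\,n+\big(a\,v_\parallel+(1-a)Rw\big)\,e .
\end{equation}
\end{lemma}

\begin{proof}
Let $T>0$ be the time of the collision when nothing is injected. Choose rationals
$0<t_1<t_2<T$ such that no particle hits a disk during $(t_1,T)$. Apply Proposition
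\ref{prop:spin} to $F_{t_1}X$ with $t=t_2-t_1$. By Fubini's theorem, for almost every $w$ with
$|w|>K$ there is a state $Y\in E_k$ that has the particles of $F_{t_2}X$ and has $\omega_j=w$.

The evolution of $Y$ without injections is defined forever, and no disk is hit before time
$T-t_2$. At that time our particle reaches $p$ and finds $\omega_j=w$, so it leaves with
velocity \eqref{eq:out}. The required state is $F_rY$, for a rational $r$ slightly larger than
$T-t_2$.
\end{proof}

Start from any state in $E_k$ and follow one particle, applying Lemma \ref{lem:steer} at each
of its disk collisions. Every application returns a state of $E_k$, so the process never stops.
It yields an infinite sequence of impact points $p_1,p_2,\dots$.

It is convenient to unfold the reflections in the walls. The flights then become straight
segments between disks of radius $R$ centered at $(2j-1,2l)$, $1\le j\le N$, $l\in\mathbb{Z}$.
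Call a point of a disk \emph{equatorial} if $n_y=0$ there. At each step we choose $w$ so that
the following two conditions hold.
\begin{itemize}
\item[(i)] If $p_i$ is not equatorial, then $v'_x\ge\frac12|n_y|\,|v'|$.

This holds for all large $w$ of a suitable sign, because $v'(w)/|v'(w)|\to\pm e$ as
$w\to\pm\infty$, and $|e_x|=|n_y|>0$.

\item[(ii)] If the collision at $p_i$ is transversal, then the collision at $p_{i+1}$ is
transversal and not equatorial.

This excludes only countably many $w$. Indeed, when $v_\perp\neq0$, different values of $w$
give different directions. Only countably many rays from $p_i$ are tangent to an unfolded disk
or pass through an equatorial point other than $p_i$.
\end{itemize}

An equatorial collision is transversal, since otherwise the particle would arrive along a
vertical line $x=2j-1\pm R$ and would be trapped. By (ii), at most one of the points $p_i$ is
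therefore equatorial. After dropping finitely many terms, we may assume that none is.

Let $x_i$ be the $x$-coordinate of $p_i$. The unfolded disks are at least $2(1-R)$ apart, so
(i) gives
\begin{equation}\label{eq:progress}
x_{i+1}-x_i\ \ge\ (1-R)\,|n_y(p_i)|\ >\ 0 .
\end{equation}
Thus the $x_i$ increase, and from some index on all the $p_i$ lie on the same disk $D_j$. Write
$x_i=2j-1+Rz_i$ with $-1<z_i<1$, and put $\kappa=(1-R)/R$. Then \eqref{eq:progress} reads
\[
z_{i+1}-z_i\ \ge\ \kappa\sqrt{1-z_i^2}.
\]
The sequence $z_i$ increases and the left side tends to zero, so $z_i\to1$. But once $z_i\ge0$
we have
\[
1-z_i\ >\ z_{i+1}-z_i\ \ge\ \kappa\sqrt{1-z_i},
\]
so that $1-z_i>\kappa^2$. This contradiction shows that $k=0$, and completes the proof of
Proposition \ref{prop:empty}. \qed

\end{document}
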